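\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\TV}{\mathrm{TV}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp ergodicity for the generalized Langevin equation with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study particles with singular repulsive interactions that obey a Markovian generalized Langevin equation. Without viscous friction, geometric ergodicity was known for quadratic confinement. For a class of confining potentials with no upper growth bound, which contains all smooth convex ones, we prove that geometric ergodicity holds if and only if the growth is at least linear. For confinement of degree $p>0$ we find the order of the mixing time from high energy, and for $p<1$ the stretched exponential rate of convergence. We also construct a potential for which the Langevin equation is geometrically ergodic and the generalized one is not. Finally, we prove moment bounds that are uniform in the mass, so that the small mass limit holds in every $L^s$.
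\end{abstract}

\maketitle

\section{Introduction}

Let $N,d\ge1$. This paper concerns $N$ particles in $\R^d$ that evolve according to
\begin{align}\label{eq:GLE}
\d x_i&=v_i\,\d t,\qquad i=1,\dots,N,\notag\\
m\,\d v_i&=\Big(-\gamma v_i-\nabla U(x_i)-\sum_{j\ne i}\nabla G(x_i-x_j)+\sum_{\ell=1}^{k_i}\lambda_{i,\ell}z_{i,\ell}\Big)\d t+\sqrt{2\gamma}\,\d B_{i,0},\\
\d z_{i,\ell}&=-(\alpha_{i,\ell}z_{i,\ell}+\lambda_{i,\ell}v_i)\,\d t+\sqrt{2\alpha_{i,\ell}}\,\d B_{i,\ell},\qquad \ell=1,\dots,k_i.\notag
\end{align}
Here $m,\alpha_{i,\ell},\lambda_{i,\ell}>0$, $k_i\ge1$, $\gamma\ge0$, and the $B_{i,\ell}$ are independent standard Brownian motions in $\R^d$. The potential $U$ is confining, and $G$ blows up at the origin. System \eqref{eq:GLE} is the Markovian form of the generalized Langevin equation (GLE) with memory kernels $K_i(t)=\sum_\ell\lambda_{i,\ell}^2e^{-\alpha_{i,\ell}t}$. Its energy and Gibbs measure are
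\[
H=\frac m2|v|^2+V(x)+\frac12|z|^2,\quad V(x)=\sum_iU(x_i)+\sum_{i<j}G(x_i-x_j),\quad \pi=Z^{-1}e^{-H}\d x\,\d v\,\d z.
\]

\subsection{Geometric ergodicity}
For the Langevin equation without memory, exponential convergence in the presence of singular forces was proved by Herzog and Mattingly \cite{HeM} and by Lu and Mattingly \cite{LM}. Duong and Nguyen \cite[Theorem 2.8]{DN} proved it for \eqref{eq:GLE} when $U$ grows like $|x|^p$ and $\nabla G$ is a radial power to leading order. They require $p\ge2$ if $\gamma>0$, and $p=2$ if $\gamma=0$. A similar restriction appears in the work of Guillin, Lu, Nectoux and Wu \cite{GLNW} on quasi-stationary distributions. For $\gamma=0$ they allow $1<p\le2$ for one particle in a regular potential, and they take quadratic confinement when the interaction is singular.

For smooth potentials, see Ottobre and Pavliotis \cite{OP}, and Rey-Bellet and Thomas \cite{RBT}. The latter treat oscillator chains with asymptotically homogeneous potentials of degree at least two. Their scaling argument gives exponential convergence with weights $e^{\theta H}$ and identifies $H^{2/p}$ as the rate of energy loss. It does not cover singular interactions.

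We remove the restriction on $p$ and determine how far the conclusion extends.
\begin{itemize}
\item For every $\gamma\ge0$, and for potentials that may grow arbitrarily fast and anisotropically, \eqref{eq:GLE} is geometrically ergodic exactly when $U$ grows at least linearly (Theorem \ref{thm:main}).
\item For $\gamma=0$ and $p\ne2$, the mixing time from energy $E$ has order $E^{|1-2/p|}$ (Theorem \ref{thm:mix}). Hence $p=2$ is the only degree for which a weight polynomial in $H$, like that of \cite{DN}, can work.
\item For $\gamma=0$, geometric ergodicity fails for some potentials that are admissible in the sense of \cite{HeM} (Theorem \ref{thm:counter}). So the Langevin theory does not carry over to the GLE in full.
\end{itemize}

The positive results come from one virial inequality, Lemma \ref{lem:virial}. It uses the cross term between $v$ and $z$ from \cite{OP,DN} and a multiplier of the kind introduced in \cite{LM}. The new step is to cut off $z$ at a free scale $r$. The singular and confining forces are then controlled together, and the error is absorbed by a nonlinear function of $H$. The negative results come from the Donsker--Varadhan bound \cite{DV}, tested on first integrals of the conservative part of \eqref{eq:GLE}.

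\subsection{Small mass limit}
For $\gamma>0$, the positions are shown in \cite[Theorem 2.10]{DN} to converge in probability as $m\to0$; see \cite{DNT} for a related result with multiplicative noise. Convergence of moments is left open in \cite{DN}, for lack of a bound that is uniform in $m$. Our multiplier gives this bound (Theorem \ref{thm:mass}).

\subsection{Organization of the paper}
Section \ref{sec:results} states the hypotheses and results. Section \ref{sec:erg} proves Theorems \ref{thm:main} and \ref{thm:counter}. Sections \ref{sec:mix} and \ref{sec:mass} treat mixing times and the small mass limit. Appendix \ref{sec:app} constructs the multiplier.

\section{Assumptions and main results}\label{sec:results}

\subsection{Main assumptions}

\begin{assumption}\label{as:U}
$U\in C^\infty(\R^d;[1,\infty))$, and:

\textup{(i)} there is $a_1>0$ such that $\la y,\nabla U(y)\ra\ge a_1U(y)$ for large $|y|$;

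\textup{(ii)} $|\nabla U(y)|=o(\la y,\nabla U(y)\ra)$ as $|y|\to\infty$.
\end{assumption}

We say that $U\in C^\infty(\R^d;[1,\infty))$ has \emph{degree} $p>0$ if, for some $a>0$,
\[
U(y)\le a(1+|y|)^p,\qquad|\nabla U(y)|\le a(1+|y|)^{p-1},\qquad\la y,\nabla U(y)\ra\ge a^{-1}|y|^p-a.
\]
This implies Assumption \ref{as:U}, and that $U$ is comparable to $(1+|y|)^p$. The next assumption is void if $N=1$.

\begin{assumption}\label{as:G}
$G\in C^\infty(\R^d\setminus\{0\})$ is even, $G(y)\to\infty$ as $y\to0$, and:

\textup{(i)} there are $a_2,\delta_0\in(0,1]$ such that, for $0<|y|\le\delta_0$, we have $G(y)\ge0$ and
\[
-\la y/|y|,\nabla G(y)\ra\ge a_2\big(|\nabla G(y)|+G(y)\big);
\]

\textup{(ii)} for each $\eta>0$ there is $C_\eta$ such that, whenever $|y-y'|\ge\delta_0$,
\[
|G(y-y')|+|y-y'|\,|\nabla G(y-y')|\le\eta\big(U(y)+U(y')\big)+C_\eta.
\]
\end{assumption}

\begin{remark}
(i) The potentials of \cite[Assumptions 2.1 and 2.3]{DN} satisfy both assumptions, with $p=\lambda+1$ in the notation used there. Assumption \ref{as:U}(i) gives $U(y)\ge c|y|^{a_1}$. Hence Coulomb, logarithmic, Riesz and Lennard-Jones interactions are allowed with every such $U$.

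(ii) Every smooth convex $U\ge1$ that tends to infinity grows at least linearly and satisfies Assumption \ref{as:U}. Indeed, for all $r\ge0$, convexity gives
\[
\la y,\nabla U(y)\ra\ge r|\nabla U(y)|+U(y)-\max_{|y'|\le r}U(y').
\]
\end{remark}

Let $\D$ be the set of configurations with distinct positions. If $d=1$ the particles cannot cross, and we take $\D=\{x_1<\dots<x_N\}$. Thus $\D$ is connected. The phase space is $\X=\D\times\R^n\times\R^{n'}$, where $n=Nd$ and $n'=d\sum_ik_i$, and we write $X=(x,v,z)$. By Assumption \ref{as:G}, after adding a constant to $U$ we may assume that
\[
V\ge2+\tfrac12\sum_iU(x_i).
\]
The sublevel sets of $H$ are compact in $\X$, and $e^{-H}$ is integrable. We denote the transition semigroup of \eqref{eq:GLE} by $P_t$.

\subsection{Geometric ergodicity}
Set $\|\mu\|_W=\sup_{|g|\le W}|\mu(g)|$ and $\|\mu\|_{\TV}=\sup_S|\mu(S)|$. We call \eqref{eq:GLE} \emph{geometrically ergodic with weight $W$} if $W:\X\to[1,\infty)$ is measurable, $\pi(W)<\infty$, and there are $c,C>0$ such that
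\begin{equation}\label{eq:GE}
\|P_t(X,\cdot)-\pi\|_W\le Ce^{-ct}W(X),\qquad X\in\X,\ t\ge0.
\end{equation}
Integration against $|\mu-\pi|$ gives $\|\mu P_t-\pi\|_W\le Ce^{-ct}\|\mu-\pi\|_W$, which is the form used in \cite{DN}.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:U} and \ref{as:G} hold, and let $m>0$ and $\gamma\ge0$. Then $\pi$ is the only invariant probability measure of \eqref{eq:GLE}, and the following are equivalent:

\textup{(a)} \eqref{eq:GLE} is geometrically ergodic with some weight;

\textup{(b)} $\int e^{\varepsilon|x|}\d\pi<\infty$ for some $\varepsilon>0$;

\textup{(c)} $\liminf_{|y|\to\infty}U(y)/|y|>0$.

\noindent In that case one may take a smooth weight with $e^{cH}\le W\le e^{CH}$.
\end{theorem}

We write $f\asymp g$ if $f/g$ lies between two positive constants. The mixing time from energy $E$ is
\[
\tau(E)=\inf\Big\{t\ge0:\sup_{H(X)\le E}\|P_t(X,\cdot)-\pi\|_{\TV}\le\tfrac14\Big\}.
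\]

\begin{theorem}\label{thm:mix}
Let $U$ have degree $p>0$, and let Assumption \ref{as:G} hold.

\textup{(a)} As $E\to\infty$,
\[
\tau(E)\asymp\begin{cases}E^{2/p-1},&p<2,\\ \log E,&p=2,\text{ or }p>2\text{ and }\gamma>0,\\ E^{1-2/p},&p>2\text{ and }\gamma=0.\end{cases}
\]
Estimate \eqref{eq:GE} holds with a weight bounded by a power of $H$ in the second case, and only in that case.

\textup{(b)} If $p>2$ and $\gamma=0$, then \eqref{eq:GE} holds with a weight such that $\log W\asymp H^{1-2/p}$. Every weight in \eqref{eq:GE} satisfies $\log W\ge cH^{1-2/p}-C$ on $\{z=0\}$.

\textup{(c)} If $p<1$, then for each $X$ we have $-\log\|P_t(X,\cdot)-\pi\|_{\TV}\asymp t^{p/(2-p)}$ as $t\to\infty$.
\end{theorem}

For the Langevin equation, the main hypotheses of \cite{HeM} are that $|\nabla V|\to\infty$ and $|\nabla^2V|/|\nabla V|^2\to0$ as $V\to\infty$. It is natural to ask whether they also suffice for the GLE. They do not.

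\begin{theorem}\label{thm:counter}
Let $N=d=k_1=m=\alpha_{1,1}=\lambda_{1,1}=1$ and $\gamma=0$. There is $U\in C^\infty(\R)$ with $U\asymp1+x^{10}$ such that, as $|x|\to\infty$,
\[
U'(x)\operatorname{sgn}x\ge cx^2,\qquad U''(x)/U'(x)^2\to0,
\]
and such that \eqref{eq:GLE} is not geometrically ergodic with any weight.
\end{theorem}

This potential satisfies Assumption \ref{as:U}(ii) and condition (c) of Theorem \ref{thm:main}. So Assumption \ref{as:U}(i) cannot be dropped from that theorem.

\subsection{Small mass limit}

\begin{theorem}\label{thm:mass}
Let Assumptions \ref{as:U} and \ref{as:G} hold and let $\gamma>0$. Fix an initial condition, and let $x_m$ be the position process with mass $m$. For all $T>0$ and $s\ge1$,
\[
\sup_{0<m\le1}\E\sup_{t\le T}|x_m(t)|^s<\infty.
\]
Consequently, whenever $\sup_{t\le T}|x_m(t)-q(t)|\to0$ in probability for some process $q$, as in \cite[Theorem 2.10]{DN}, the convergence holds in every $L^s$.
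\end{theorem}

\section{Geometric ergodicity}\label{sec:erg}

The letters $c,C$ denote positive constants whose values may vary. Rescaling time and velocity by $\sqrt m$ turns \eqref{eq:GLE} into a system of the same form with unit mass, friction $\gamma/\sqrt m$ and rates $\sqrt m\,\alpha_{i,\ell}$. We therefore take $m=1$ until Section \ref{sec:mass}.

\subsection{Preliminaries}\label{sec:prelim}
This subsection and Lemma \ref{lem:nec} use only that $V\ge2$ is smooth, has compact sublevel sets, and has $e^{-V}$ integrable.

Let $(Az)_{i,\ell}=\alpha_{i,\ell}z_{i,\ell}$ and $(\Lambda v)_{i,\ell}=\lambda_{i,\ell}v_i$. The map $\Lambda$ is injective. The generator is $\L=\L_a+\L_s$, where
\begin{align*}
\L_a&=v\cdot\nabla_x+(\Lambda^Tz-\nabla V)\cdot\nabla_v-\Lambda v\cdot\nabla_z,\\
\L_s&=\gamma(\Delta_v-v\cdot\nabla_v)+\operatorname{tr}(A\nabla_z^2)-Az\cdot\nabla_z.
\end{align*}
Put $\Gamma(f,g)=\gamma\la\nabla_vf,\nabla_vg\ra+\la A\nabla_zf,\nabla_zg\ra$ and $\Gamma(f)=\Gamma(f,f)$, so that $\L\varphi(f)=\varphi'(f)\L f+\varphi''(f)\Gamma(f)$. For smooth $f,g$ with $f$ compactly supported,
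\begin{equation}\label{eq:ibp}
\int\L_af\,\d\pi=0,\qquad\int f\L_sg\,\d\pi=-\int\Gamma(f,g)\,\d\pi.
\end{equation}
With $\kappa=\gamma n+\operatorname{tr}A$, we have
\[
\L H=\kappa-\I,\qquad \I:=\Gamma(H)=\gamma|v|^2+\la Az,z\ra,\qquad c|z|^2\le\I\le CH.
\]
Since $\L H\le\kappa$, strong solutions are unique and remain in $\X$ for all time. By \eqref{eq:ibp} and Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, the measure $\pi$ is invariant.

We also use the variable $w=z+\Lambda x$, which appears in the small mass limit in \cite{DN}, and the quadratic form
\[
Q=\tfrac12\la A^{-1}w,w\ra+\tfrac\gamma2|x|^2.
\]
Direct computation gives
\begin{equation}\label{eq:Q}
\L_aH=0,\qquad\L_aw=0,\qquad\L Q=\la\gamma v-\Lambda^Tz,x\ra-|z|^2+n'.
\end{equation}

\begin{lemma}\label{lem:minor}
For bounded measurable $g$, the function $u=P_tg$ is smooth for $t>0$ and solves $\partial_tu=\L u$. There is a probability measure $\nu$ such that, for each compact $K\subset\X$, some $c_K>0$ satisfies $P_2(X,\cdot)\ge c_K\nu$ for all $X\in K$.
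\end{lemma}

\begin{proof}
Since $\Lambda^T$ is onto, brackets of the fields $\partial_z$ with the drift produce all the $v$ directions, and further brackets produce the $x$ directions. By H\"ormander's theorem, the first claim holds and $P_t$ has a jointly smooth density; see \cite{IK}.

Given $X,X'\in\X$, choose a smooth path $x:[0,1]\to\D$ whose endpoint values of $(x,\dot x,\ddot x)$ are those dictated by $X$, $X'$ and the drift. Then choose a smooth path $z$ with the required endpoints and with $\Lambda^Tz=\ddot x+\gamma\dot x+\nabla V(x)$. The noise in $z$ is nondegenerate, so this is a controlled trajectory. The support theorem \cite{SV} gives $P_1(X,O)>0$ for every nonempty open set $O$.

Choose balls $O,O'$ such that the density of $P_1$ is bounded below on $O\times O'$. The continuous function $P_1(\cdot,O)$ is bounded below on $K$. Hence the normalized Lebesgue measure on $O'$ serves as $\nu$.
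\end{proof}

Every invariant probability measure dominates a multiple of $\nu$, so $\pi$ is the only one. Harris' theorem \cite[Theorem 1.2]{HaM}, applied to $P_2$, also gives the usual criterion: \eqref{eq:GE} holds if $W\ge1$ is smooth, has compact sublevel sets, and satisfies $\L W\le-cW$ outside a compact set. We will apply it to functions $W=\exp(\theta\Psi^\sigma)$ with $\Psi\ge1$ and $0<\sigma<1$. For these,
\begin{equation}\label{eq:exp}
\L W/W\le\theta\sigma\Psi^{\sigma-1}\L\Psi+\theta^2\Psi^{2\sigma-2}\Gamma(\Psi).
\end{equation}

Finally, $\L(1/H)\le C/H$, and so $P_t(X,\{H\le R\})\le Re^{Ct}/H(X)$. Fixing $R$ with $\pi(H\le R)\ge\frac34$, we find that for large $H(X)$,
\begin{equation}\label{eq:log}
\|P_t(X,\cdot)-\pi\|_{\TV}\ge\tfrac12\qquad\text{for }t\le c\log H(X).
\end{equation}

\subsection{A virial inequality}
We first explain the construction heuristically. At high energy $w$ moves slowly, by \eqref{eq:Q}. If $x$ oscillates with amplitude $r$, then so does $z$, and energy is lost at rate about $r^2$. We therefore expect $H$ to be controlled by $(H/r^2)\I$, up to a time derivative.

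Lemma \ref{lem:mult} provides a convex Lipschitz function $\Phi$, smooth on $\D$, a constant $c_0>0$ and a finite function $\omega$ such that
\begin{equation}\label{eq:mult}
\la x-r\nabla\Phi,\nabla V\ra\ge c_0V+2r|\nabla V|-\omega(r),\qquad x\in\D,\ r\ge1.
\end{equation}
Let $\zeta=(z_{i,1}/\lambda_{i,1})_{i\le N}\in\R^n$, and let $\phi(s)=s/\sqrt{1+|s|^2}$ for $s\in\R^n$. Define
\[
Y_r=x-r\nabla\Phi(x)+2r\phi(\zeta/r),\qquad F_r=\la v,Y_r\ra+Q.
\]

\begin{lemma}\label{lem:virial}
Let $r:[1,\infty)\to[1,\infty)$ be smooth, with $|r'(h)|\le h^{-1/2}$ and $|r''(h)|\le h^{-3/2}$. Then $F=F_{r(H)}$ satisfies
\begin{equation}\label{eq:virial}
\L F\le-c_1H+C_1\Big(1+\frac H{r(H)^2}\Big)\I+\omega_1(r(H)).
\end{equation}
The constants $c_1,C_1>0$ and the finite function $\omega_1$ do not depend on $r(\cdot)$. If $U$ has degree $p$, one may take $\omega_1(r)=Cr^{\max(p,2)}$. If $\gamma>0$, the term $H/r(H)^2$ may be omitted. Moreover, with constants depending on $r(1)$,
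\begin{equation}\label{eq:size}
c|x|^2-CH\le F\le C(H+|x|^2),\qquad\Gamma(F)\le C(H+|x|^2).
\end{equation}
\end{lemma}

\begin{proof}
First let $r\ge1$ be constant. Since $\L\zeta=-v+O(|z|)$ and $\phi$ has bounded derivatives,
\[
\L Y_r=v-r\nabla^2\Phi\,v-2D\phi(\zeta/r)v+O(1+|z|),
\]
uniformly in $r$. By \eqref{eq:Q},
\[
\L F_r=\la v,\L Y_r\ra-\la Y_r,\nabla V\ra+\la\Lambda^Tz-\gamma v,Y_r-x\ra-|z|^2+n'.
\]
We have $\nabla^2\Phi\ge0$ and $D\phi(s)\ge(1+|s|^2)^{-3/2}\ge1-\frac32|s|^2$. Therefore
\[
\la v,\L Y_r\ra\le-|v|^2+3|v|^2|\zeta|^2/r^2+C|v|(1+|z|)\le-\tfrac12|v|^2+C(1+H/r^2)\I+C.
\]
If $\gamma>0$, we use $D\phi\ge0$ and $|v|^2\le\I/\gamma$ instead, and get the same bound without $H/r^2$. Next, \eqref{eq:mult} and $|\phi|\le1$ give
\[
-\la Y_r,\nabla V\ra\le-c_0V+\omega(r).
\]
Finally, $|Y_r-x|\le Cr$, so the third term in $\L F_r$ is at most $\I+Cr^2$. This proves \eqref{eq:virial} for constant $r$, with $\omega_1=\omega+Cr^2$.

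Now put $\varrho=r(H)$. By the chain rule,
\begin{equation}\label{eq:chain}
\L F=\Big[\L F_r+\partial_rF_r\,\L\varrho+\partial_r^2F_r\,\Gamma(\varrho)+2\Gamma(\partial_rF_r,\varrho)\Big]_{r=\varrho}.
\end{equation}
Here $\partial_rF_r=\la v,2\psi(\zeta/r)-\nabla\Phi\ra$, where $\psi(s)=s|s|^2(1+|s|^2)^{-3/2}$. Both $\psi$ and $(1+|s|)D\psi$ are bounded. Hence
\[
|\partial_rF_r|+|\partial_r^2F_r|+\Gamma(\partial_rF_r)^{1/2}\le C\sqrt H.
\]
The hypotheses on $r(\cdot)$ give $|\L\varrho|\le C(1+\I)/\sqrt H$ and $\Gamma(\varrho)\le\I/H$. So the last three terms in \eqref{eq:chain} total at most $C(1+\I)$, and \eqref{eq:virial} follows.

For \eqref{eq:size}, note that $\varrho\le C\sqrt H$. Thus $|\la v,Y_\varrho\ra|\le|v||x|+CH$, while $c|x|^2-CH\le Q\le C(H+|x|^2)$. Also,
\[
\Gamma(F)\le C\big(|Y_\varrho|^2+|v|^2+|w|^2+H\,\Gamma(\varrho)\big)\le C(H+|x|^2).\qedhere
\]
\end{proof}

\subsection{A necessary condition}

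\begin{lemma}\label{lem:nec}
If \eqref{eq:GE} holds, there are $c_*,R_*>0$ such that
\[
\int\Gamma(f)\,\d\pi\ge c_*\int f^2\,\d\pi
\]
for all $f\in C_c^\infty(\{H>R_*\})$ with $\L_af=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:GE} and \eqref{eq:log}, $W\to\infty$ as $H\to\infty$. By \eqref{eq:GE} again, $P_TW\le\frac14W+\pi(W)$ for some $T>0$. Hence $P_TW\le\frac12W$ on $\{H>R_*\}$ for some $R_*$.

Let $g=\min(W,M)$ and $u=P_tg\ge1$. Since $\L_af=0$, we have $f^2\L_au/u=\L_a(f^2\log u)$. By Lemma \ref{lem:minor} and \eqref{eq:ibp}, for $t>0$,
\[
\frac{\d}{\d t}\int f^2\log u\,\d\pi=\int\frac{f^2}u\L_su\,\d\pi=\int\Big(\frac{f^2\Gamma(u)}{u^2}-\frac{2f\Gamma(f,u)}u\Big)\d\pi\ge-\int\Gamma(f)\,\d\pi.
\]
As $t\to0$ we have $P_tg\to g$ in $L^1(\pi)$, and hence $\log u\to\log g$ in $L^1(\pi)$. Integrate over $(0,T)$ and let $M\to\infty$. This gives
\[
T\int\Gamma(f)\,\d\pi\ge\int f^2\log\frac W{P_TW}\,\d\pi\ge\log2\int f^2\,\d\pi.\qedhere
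\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Invariance and uniqueness were shown in Section \ref{sec:prelim}.

\emph{(c) implies (a).} Under (c) we have $|x|\le CH$. Put $\eta=c_1/(2\kappa)$, and fix a constant $r\ge1$ with $C_1/r^2\le\eta/4$. Let
\[
\Psi=\tfrac\eta2H^2+F_r+C_0.
\]
For large $C_0$, \eqref{eq:size} gives $\Psi\ge1$, $\Psi\asymp H^2$ and $\Gamma(\Psi)\le CH^2(1+\I)$. Since $\L(H^2/2)=H(\kappa-\I)+\I$, estimate \eqref{eq:virial} yields
\[
\L\Psi\le-\tfrac{c_1}2H-\tfrac{3\eta}4H\I+(\eta+C_1)\I+\omega_1(r)\le-cH(1+\I)
\]
for large $H$. By \eqref{eq:exp}, the function $W=\exp(\theta\sqrt\Psi)$ satisfies
\[
\L W/W\le(-c\theta+C\theta^2)(1+\I)
\]
outside a compact set. For small $\theta$, Harris' theorem gives \eqref{eq:GE}, and $\log W\asymp H$.

\emph{(a) implies (b).} Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Consider
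\[
f=\chi(|w|-s)\,\chi(2-H/M).
\]
It has compact support, and $\L_af=0$ by \eqref{eq:Q}. For large $s$ its support lies in $\{H>R_*\}$. Moreover $\Gamma(f)\le C\mathbf 1_{\{s\le|w|<s+1\}}+C/M$. Applying Lemma \ref{lem:nec} and letting $M\to\infty$, we get
\[
\pi(|w|\ge s+1)\le C\,\pi(s\le|w|<s+1).
\]
So $|w|$ has exponential tails. Since $|x|\le C(|w|+|z|)$ and $z$ is Gaussian under $\pi$, (b) follows.

\emph{(b) implies (c).} Let $|y|$ be large and $|e|\le2$. Put $y_s=e+s(y-e)$ for $\frac12\le s\le1$. By Assumption \ref{as:U},
\[
\frac{\d}{\d s}U(y_s)=s^{-1}\la\nabla U(y_s),y_s-e\ra\ge0.
\]
Hence $U\le U(y)$ on the unit ball centered at $y/2$. Place one particle in this ball, and the others in a fixed compact set of non-colliding configurations of positive measure. If $d=1$, use the first or the last particle according to the sign of $y$. On the resulting set $V\le CU(y)$, by Assumption \ref{as:G}(ii). Thus (b) shows that $e^{\varepsilon|y|/2-CU(y)}$ is bounded, which gives (c). \qed

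\subsection{Proof of Theorem \ref{thm:counter}}
We insert short, nearly flat steps into $x^{10}/10$. A particle that turns around on a step spends almost all its time there, and so exchanges little energy with the bath.

Fix $\chi\in C_c^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$, and let $R_j=2^j$. Define $U(0)=2$ and
\[
U'(x)=\frac{x^9}{1+x^9\beta(x)},\qquad\beta(x)=\sum_{j\ge3}R_j^{-2}\chi\big(R_j(x-R_j)\big).
\]
Then $1/U'=x^{-9}+\beta$ for $x\ne0$. It follows that $U'\operatorname{sgn}x\ge cx^2$ for $|x|\ge1$, and that $U''/U'^2=-(1/U')'\to0$. Also $U=x^{10}/10+O(1+x^8)$.

Fix $b\ge1$, and let $R=R_j$ be large depending on $b$. The constants below depend on neither $b$ nor $R$. Put $y=x-R$ and $u=w-R=z+y$, and define
\[
h=H-\tfrac12u^2-U(R)=\tfrac12v^2-\Delta,\qquad\Delta=U(R)-U(x)-\tfrac12y^2+uy.
\]
The function $f=\chi(h)\chi(u/b)$ depends only on $(H,w)$, so $\L_af=0$. It has compact support in $\{H\ge U(R)-2\}$. At fixed $(x,v)$ we have $\partial_zh=-y$ and $\partial_zu=1$. Therefore
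\begin{equation}\label{eq:Gf}
\Gamma(f)\le C(y^2+b^{-2})\mathbf 1_{\{|h|\le2,\ |u|\le2b\}}.
\end{equation}
In the coordinates $(x,v,u)$, the measure $\pi$ is proportional to $e^{-h-u^2/2}\d x\,\d v\,\d u$.

Fix $|u|\le2b$, and let $\ell(x)$ be the Lebesgue measure of $\{v:|h|\le2\}$. Then $\ell\le C|\Delta|^{-1/2}$, and $\ell=0$ where $\Delta<-2$. We have $\Delta=0$ at $x=R$. For $x\ge3R/4$,
\[
-\partial_x\Delta=U'+y-u\ge U'/2\ge cR^2,
\]
and $U'=x^9$ on $[3R/4,R-2/R]$. We obtain the following bounds.
\begin{itemize}
\item For $y>3/R$ we have $\Delta<-2$, and for $|y|\le3/R$ we have $|\Delta|\ge cR^2|y|$.
\item For $3R/4\le x\le R-3/R$ we have $\Delta\ge cR^9|y|$.
\item For $|x|\le3R/4$ we have $\Delta\ge cR^{10}$.
\item For $x\le-3R/4$ we have $\partial_x\Delta\ge cR^9$, and $\Delta<-2$ if $x\le-2R$. So on this half-line $|\Delta|\ge cR^9|x-x_-|$ for some $x_-\in(-2R,-3R/4)$.
\end{itemize}
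Integrating $|\Delta|^{-1/2}$ over these regions gives
\[
\int_{|y|\le3/R}\ell\,\d x\le CR^{-3/2},\qquad\int_{|y|>3/R}\ell\,\d x\le CR^{-4}.
\]
Since $|y|\le3R$ wherever $\ell\ne0$, it follows that
\[
\int(y^2+b^{-2})\,\ell\,\d x\le C\big(R^{-2}+b^{-2}R^{-3/2}\big).
\]

On the other hand, $U'\asymp R^2$ for $|y|\le1/R$. Hence $\Delta\asymp R$ for $-1/R\le y\le-1/(2R)$, and the set $\{(x,v):|h|\le1\}$ has area at least $cR^{-3/2}$. Integrating in $u$ and using \eqref{eq:Gf}, we conclude that
\[
\int\Gamma(f)\,\d\pi\le C\big(R^{-1/2}+b^{-2}\big)\int f^2\,\d\pi.
\]
Take $b$ large and then $j$ large. By Lemma \ref{lem:nec}, \eqref{eq:GE} cannot hold. \qed

\section{Mixing times}\label{sec:mix}

In this section $U$ has degree $p$, so $|x|^p\le CH$. We first choose the scale $r$ in Lemma \ref{lem:virial}, and then give a tool for lower bounds.

\begin{lemma}\label{lem:Psi}
There is a smooth function $\Psi\ge1$ with the following properties.

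\textup{(i)} If $p\le2$ or $\gamma>0$, then
\[
\Psi\asymp H+|x|^2,\qquad\L\Psi\le-cH+C,\qquad\Gamma(\Psi)\le C\Psi.
\]

\textup{(ii)} If $p>2$ and $\gamma=0$, then
\[
\Psi\asymp H^{2-2/p},\qquad\L\Psi\le-cH-H^{1-2/p}\I+C,\qquad\Gamma(\Psi)\le C(H+H^{2-4/p}\I).
\]
\end{lemma}

\begin{proof}
If $\gamma>0$, take $\Psi=MH+F_1$ with $M$ large, and use Lemma \ref{lem:virial}.

If $\gamma=0$, put $q=1/\max(p,2)$ and $r(h)=1+\delta h^q$. Fix $\delta\in(0,1]$ so small that $\omega_1(r(H))\le\frac{c_1}2H+C$. Then \eqref{eq:virial} gives
\[
\L F\le-\tfrac{c_1}2H+C_1(1+\delta^{-2})H^{1-2q}\I+C.
\]
Since $H\ge2$,
\[
\L H^{2-2q}\le2\kappa H^{1-2q}-\tfrac12H^{1-2q}\I.
\]
For large $M$, the function $\Psi=MH^{2-2q}+F$ therefore satisfies $\L\Psi\le-cH-H^{1-2q}\I+C$. The remaining bounds follow from \eqref{eq:size}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $0<\rho<1$. Suppose that the smooth functions $\Xi\ge1$ and $J$ satisfy
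\[
\L\Xi\le C,\qquad\L J\ge-C\Xi^\rho,\qquad\Gamma(J)\le C\Xi.
\]
For each $a>0$ there is $\varepsilon>0$ with the following property. If $s=\Xi(X)$ is large and $J(X)\ge as$, then $\|P_t(X,\cdot)-\pi\|_{\TV}\ge\frac12$ for $t\le\varepsilon s^{1-\rho}$.
\end{lemma}

\begin{proof}
For $t\le s$ we have $\E\,\Xi(X_t)\le Cs$. By It\^o's formula,
\[
J(X_t)\ge as-C\int_0^t\Xi(X_u)^\rho\,\d u+M_t,
\]
where $M$ is a martingale. For $t\le\varepsilon s^{1-\rho}$, the integral has mean at most $C\varepsilon s$, and $\E M_t^2\le Cts=o(s^2)$. So for small $\varepsilon$ and large $s$, we have $J(X_t)\ge as/2$ with probability at least $\frac34$. On the other hand, $\pi(J\ge as/2)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
\emph{Upper bounds.} If \eqref{eq:GE} holds, then $\tau(E)\le C+C\sup_{H\le E}\log W$. In each case below, $\theta$ is small and the estimates on $\L W/W$ hold outside a compact set.

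If $p=2$, or if $p>2$ and $\gamma>0$, then $W=\Psi\asymp H$ satisfies $\L W\le-cW+C$. Hence \eqref{eq:GE} holds and $\tau(E)\le C\log E$.

If $p>2$ and $\gamma=0$, take $W=\exp(\theta\Psi^\sigma)$ with $\sigma=(p-2)/(2p-2)$. Then $\Psi^\sigma\asymp H^{1-2/p}$ and $\Psi^{\sigma-1}\asymp H^{-1}$. By \eqref{eq:exp},
\[
\L W/W\le-c\theta(1+H^{-2/p}\I)+C\theta^2(H^{-1}+H^{-4/p}\I)\le-c\theta.
\]
This proves the first claim in (b), and that $\tau(E)\le CE^{1-2/p}$.

If $p<2$, then $H\ge c\Psi^{p/2}$, and so $\L\Psi\le-c\Psi^{p/2}+C$. For $1\le p<2$, take $W=\exp(\theta\Psi^{1-p/2})$. Then
\[
\L W/W\le-c\theta+C\theta^2\Psi^{1-p}\le-c\theta,
\]
and $\tau(E)\le CE^{2/p-1}$.

For $p<1$, take $W=\exp(\theta\Psi^{p/2})$. Then \eqref{eq:exp} gives $\L W/W\le-c\theta\Psi^{p-1}$. Thus $\L W\le-\varphi(W)+C\mathbf 1_K$ for a compact set $K$, where
\[
\varphi(u)=cu(u_0+\log u)^{-2(1-p)/p}.
\]
For large $u_0$, the function $\varphi$ is increasing and concave, and $\varphi'\to0$. By Lemma \ref{lem:minor}, $K$ is petite and $P_2$ is irreducible. Under these conditions, \cite[Theorems 3.10 and 3.11]{DFG} bound the total variation distance by $CW(X)/\varphi(g^{-1}(t))$, where $g(u)=\int_1^u\d s/\varphi(s)$. That is,
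\[
\|P_t(X,\cdot)-\pi\|_{\TV}\le CW(X)\exp\big(-ct^{p/(2-p)}\big).
\]
This is one half of (c). Since $\log W\le CH$, it also gives $\tau(E)\le CE^{2/p-1}$.

\emph{Lower bounds in (a) and (b).} The logarithmic bound is \eqref{eq:log}.

If $p>2$ and $\gamma=0$, take $\Xi=H$ and $J=H-|w|^2$. Then $\Gamma(J)\le CH$, and
\[
\L J=\la Az,z\ra+2\la A\Lambda x,z\ra-\kappa\ge-C(1+|x|^2)\ge-CH^{2/p}.
\]
On $\{z=0\}$ we have $J\ge H/2$ for large $H$. By Lemma \ref{lem:lower}, the law started at such a point stays at distance at least $\frac12$ from $\pi$ up to time $\varepsilon H^{1-2/p}$. This gives the lower bound on $\tau$ and, by \eqref{eq:GE}, the second claim in (b).

If $p<2$, take $\Xi=\Psi$ and $J=\la x,v\ra+Q-MH$, with $M$ so large that $M\I\ge|z|^2$. Then $\Gamma(J)\le C\Psi$. Pairs with $|x_i-x_j|\le\delta_0$ contribute nonpositively to $\la x,\nabla V\ra$. Hence, by \eqref{eq:Q} and Assumption \ref{as:G}(ii),
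\[
\L J=|v|^2-\la x,\nabla V\ra-|z|^2+n'+M(\I-\kappa)\ge-C(1+|x|^p)\ge-C\Psi^{p/2}.
\]
Fix a nonzero $x^0\in\D$, and start from $(Rx^0,0,0)$ with $R$ large. There $H\le CR^p$ and $J\asymp\Psi\asymp R^2$. Lemma \ref{lem:lower} gives $\tau(CR^p)\ge cR^{2-p}$, as required.

A weight bounded by a power of $H$ forces $\tau(E)=O(\log E)$. This completes the proof of (a).

\emph{Lower bound in (c).} We compare tails, following Hairer \cite{Ha}. Integrating over a unit ball around a dilate of $x^0$ gives $\pi(|x|\ge R)\ge e^{-C_2R^p}$ for large $R$. Choose $M$ such that $\widetilde W=\exp(M\Psi^{p/2})\ge e^{2C_2|x|^p}$. By \eqref{eq:exp}, for every $s\ge1$,
\[
\L\widetilde W\le C\Psi^{p-1}\widetilde W\le Cs^{p-1}\widetilde W+Ce^{Ms^{p/2}}.
\]
Apply Gronwall's inequality on $[0,t]$ with $s=t^{2/(2-p)}$. For large $t$ we get $P_t\widetilde W(X)\le e^u$, where $u=C_3t^{p/(2-p)}$. Define $R$ by $C_2R^p=2u$. Then
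\[
P_t(X,\{|x|\ge R\})\le e^{-3u},\qquad\pi(|x|\ge R)\ge e^{-2u}.
\]
So the total variation distance is at least $\frac12e^{-2u}$ for large $t$.
\end{proof}

\section{Small mass limit}\label{sec:mass}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Let $0<m\le1$, and let $\L_m$ and $\Gamma_m$ correspond to \eqref{eq:GLE} with mass $m$. The formula for $\L Q$ in \eqref{eq:Q} is unchanged, and $m\L_mH\le-\gamma m|v|^2+\kappa$. With $Y=x-\nabla\Phi$, set
\[
\Psi_m=m\la v,Y\ra+Q-\gamma\Phi+MmH+M.
\]
Both $\nabla\Phi$ and $\Phi/(1+|x|)$ are bounded. Hence, for a large $M\ge1/\gamma$,
\[
\Psi_m\ge1+c\big(|x|^2+|w|^2+m^2|v|^2\big).
\]
Here and below the constants do not depend on $m$. The terms $\gamma\la v,Y\ra$ cancel in $\L_m\Psi_m$. Using the convexity of $\Phi$, and \eqref{eq:mult} with $r=1$, we obtain
\[
\L_m\Psi_m\le(1-M\gamma)m|v|^2-\la Y,\nabla V\ra-\la\Lambda^Tz,\nabla\Phi\ra-|z|^2+C\le C.
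\]
Furthermore,
\[
\Gamma_m(\Psi_m)=\gamma|Y+Mmv|^2+\big|A^{1/2}(A^{-1}w+Mmz)\big|^2\le C\Psi_m.
\]
Thus $\L_m\Psi_m^s\le C_s\Psi_m^s$ for each $s\ge1$, and $e^{-C_st}\Psi_m(X_t)^s$ is a supermartingale. Its initial value is bounded uniformly in $m$. The maximal inequality gives
\[
\mathbb P\Big(\sup_{t\le T}\Psi_m(X_t)\ge R\Big)\le C(s,T)R^{-s}.
\]
Since $s$ is arbitrary, the moment bounds follow. They pass to $q$ by Fatou's lemma, and uniform integrability gives the last claim.
\end{proof}

\appendix

\section{Estimates on singular potentials}\label{sec:app}

Write $x_{ij}=x_i-x_j$ and $\nabla_i=\nabla_{x_i}$. The multiplier in \cite{LM,DN} is the gradient of $\sum_{i<j}|x_{ij}|$. To allow forces that are not asymptotically radial, we add a term for every cluster of particles. Convex functions adapted to clusters are familiar from $N$-body scattering theory \cite{Gr,Ya}.

\begin{lemma}\label{lem:cluster}
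For each $\varepsilon\in(0,1)$ there is a convex Lipschitz function $\Phi$ on $\R^n$, smooth on $\D$, such that for all $i\ne j$ and $x\in\D$,
\[
\nabla_i\Phi-\nabla_j\Phi=a_{ij}(x)\Big(\frac{x_{ij}}{|x_{ij}|}+e_{ij}(x)\Big),\qquad a_{ij}\ge1,\quad|e_{ij}|\le\varepsilon.
\]
\end{lemma}

\begin{proof}
For $S\subset\{1,\dots,N\}$ with $|S|\ge2$, consider the seminorm $\rho_S=\big(\sum_{\{k,l\}\subset S}|x_{kl}|^2\big)^{1/2}$. Put $L=5/\varepsilon$ and $\Phi=\sum_SL^{|S|}\rho_S$.

Fix $i\ne j$. A set $S$ containing both indices satisfies $\nabla_i\rho_S-\nabla_j\rho_S=|S|x_{ij}/\rho_S$. Together these sets contribute $a_{ij}x_{ij}/|x_{ij}|$, where
\[
a_{ij}=\sum_{S\ni i,j}L^{|S|}|S|\frac{|x_{ij}|}{\rho_S}\ge2L^2.
\]
Sets containing neither index contribute nothing.

The remaining sets come in pairs $T\cup\{i\}$ and $T\cup\{j\}$, where $T$ is nonempty and $i,j\notin T$. For $k\in\{i,j\}$, write $\rho_k=\rho_{T\cup\{k\}}$ and $u_k=\sum_{l\in T}x_{kl}$. The pair contributes $L^{|T|+1}(u_i/\rho_i-u_j/\rho_j)$. We have
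\[
|u_k|\le|T|^{1/2}\rho_k,\qquad|u_i-u_j|=|T||x_{ij}|,\qquad|\rho_i-\rho_j|\le|T|^{1/2}|x_{ij}|.
\]
For $S=T\cup\{i,j\}$ we also have $\rho_S^2\le\rho_i^2+\rho_j^2+|x_{ij}|^2\le6\max(\rho_i,\rho_j)^2$. Therefore
\[
\Big|\frac{u_i}{\rho_i}-\frac{u_j}{\rho_j}\Big|\le\frac{2|T||x_{ij}|}{\max(\rho_i,\rho_j)}\le\frac{5|S||x_{ij}|}{\rho_S}.
\]
So the contribution of the pair is at most $\varepsilon$ times the term of $S$ in $a_{ij}$. Summing over $T$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:mult}
Under Assumptions \ref{as:U} and \ref{as:G}, inequality \eqref{eq:mult} holds for some convex Lipschitz $\Phi$ that is smooth on $\D$, some $c_0>0$ and some finite function $\omega$. If $U$ has degree $p$, one may take $\omega(r)=Cr^{\max(p,1)}$.
\end{lemma}

\begin{proof}
If $N=1$, take $\Phi=0$. Otherwise apply Lemma \ref{lem:cluster} with $\varepsilon=a_2/2$, and multiply the resulting function by $10/a_2$. Call a pair \emph{close} if $|x_{ij}|\le\delta_0$, and \emph{far} otherwise. For close pairs, Assumption \ref{as:G}(i) gives
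\[
-\la\nabla_i\Phi-\nabla_j\Phi,\nabla G(x_{ij})\ra\ge5\big(|\nabla G|+G\big)(x_{ij}).
\]
We use $|\nabla V|\le\sum_i|\nabla U(x_i)|+2\sum_{i<j}|\nabla G(x_{ij})|$, and bound $\la x-r\nabla\Phi,\nabla V\ra-2r|\nabla V|$ from below term by term.

Since $|x_{ij}|\le1\le r$, a close pair contributes at least
\[
5r(|\nabla G|+G)-(1+4r)|\nabla G|\ge G(x_{ij}).
\]
By Assumption \ref{as:U}, particle $i$ contributes at least
\[
\la x_i,\nabla U(x_i)\ra-Cr|\nabla U(x_i)|\ge\tfrac{a_1}2U(x_i)-\omega_2(r)
\]
for some finite $\omega_2(r)$. A far pair contributes at least
\[
-(|x_{ij}|+Cr)|\nabla G(x_{ij})|\ge-2|x_{ij}||\nabla G(x_{ij})|-\omega_3(r),\qquad\omega_3(r)=Cr\sup_{\delta_0\le|y|\le Cr}|\nabla G(y)|.
\]
By Assumption \ref{as:G}(ii) with small $\eta$, the sum of all contributions is at least
\[
\tfrac{a_1}4\sum_iU(x_i)+\sum_{\text{close}}G(x_{ij})-C\big(1+\omega_2(r)+\omega_3(r)\big).
\]
The same assumption gives $V\le2\sum_iU(x_i)+\sum_{\text{close}}G(x_{ij})+C$, and \eqref{eq:mult} follows.

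Now let $U$ have degree $p$. Separating the cases $|x_i|\le C'r$ and $|x_i|>C'r$ for a large $C'$ shows that one may take $\omega_2(r)=Cr^{\max(p,1)}$. Assumption \ref{as:G}(ii) with $y'=0$ gives $|\nabla G(y)|\le C|y|^{p-1}$ for $|y|\ge\delta_0$. Hence $\omega_3(r)\le Cr^{\max(p,1)}$ as well.
\end{proof}

\end{document}
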